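\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Pn}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[The critical exponent for distance integrals]
{The critical exponent in the isodiametric inequality for distance integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witsenhausen showed in 1974 that $\iint|x-y|^\lambda\,d\mu\,d\mu\leqslant n/(n+1)$ for $\lambda=2$ and every probability measure $\mu$ on $\R^n$ whose support has diameter at most one. The regular simplex gives equality. We study the least exponent $\lambda_n$ for which this inequality holds. We prove that $1<\lambda_n\leqslant 5/3$ for all $n\geqslant2$, and we solve the planar problem: $\lambda_2=\ln4/\ln(2+\sqrt3)$. Above the critical exponent, we determine all maximizing configurations of $N$ points for large $N$. Just below it, we show that the Reuleaux triangle has the largest Riesz capacity among planar sets of given diameter.
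\end{abstract}

\maketitle

\section{Introduction}

This paper is about sharp upper bounds for the distance integral
\[
I_\lambda(\mu)=\int_{\R^n}\int_{\R^n}|x-y|^\lambda\,d\mu(x)\,d\mu(y),\qquad\lambda>0,
\]
in terms of the diameter of the support of $\mu$. Throughout, $n\geqslant2$ and $\Pn_n$ is the set of Borel probability measures on $\R^n$ with $\diam\supp\mu\leqslant1$. A \emph{unit simplex} is a set of $n+1$ points at mutual distance one, and a \emph{simplex measure} is the uniform probability measure on such a set. For every $\lambda$, simplex measures give equality in
\begin{equation}\label{eq:main}
I_\lambda(\mu)\leqslant\frac n{n+1}.
\end{equation}
The question is for which $\lambda$ the inequality \eqref{eq:main} holds on all of $\Pn_n$. Its discrete counterpart is to maximize
\[
E_\lambda(X)=\sum_{i<j}|x_i-x_j|^\lambda
\]
over configurations $X=(x_1,\dots,x_N)$ of diameter at most one, repeated points being allowed. The classical result concerns squared distances.

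\begin{theorem}[see \cite{Wit74,BM08,LM21}]\label{thmOld}
If $\lambda\geqslant2$, then \eqref{eq:main} holds for all $\mu\in\Pn_n$, with equality only for simplex measures. Moreover, $E_\lambda$ is maximized by distributing the $N$ points as evenly as possible over a unit simplex.
\end{theorem}

The inequality is due to Witsenhausen \cite{Wit74}, the discrete statement to Benassi and Malagoli \cite{BM08}, and the description of the extremal measures to Lim and McCann \cite{LM21}. The exponent two is special because $I_2(\mu)$ is twice the variance of $\mu$.

Some restriction on $\lambda$ is necessary. For $n=2$ and $\lambda=1$, a Reuleaux triangle carries measures that violate \eqref{eq:main}; see \cite{Wol97,LSW00}. In the other direction, Pillichshammer \cite{Pil01} proved that the equilateral triangle remains optimal in the plane for $\lambda\geqslant1.0758\ldots$. As far as we know, the exact planar range has not been determined, and no exponent below two has been obtained in any dimension $n\geqslant3$.

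The same question arises in potential theory. The Riesz capacity of negative index of a compact set $K$ is $\Capa_{-\lambda}(K)=\max I_\lambda(\mu)^{1/\lambda}$, where $\mu$ runs over the probability measures on $K$. Thus \eqref{eq:main} says that the regular simplex has the largest capacity for its diameter. The isodiametric problem for Riesz capacities was studied by Burchard, Choksi and Hess-Childs \cite{BCH20}, who found that balls need not be optimal. It is a boundary case of the program of Clark and Laugesen \cite{CL24} on capacity ratios, in which optimality of the simplex is obtained for $\lambda\geqslant2$. For $0<\lambda<2$, Fan \cite{Fan26} has recently compared the simplex with balls and other explicit competitors.

Since $I_\lambda(\mu)$ is continuous and non-increasing in $\lambda$ for each $\mu\in\Pn_n$, there is a \emph{critical exponent} $\lambda_n$ such that \eqref{eq:main} holds on $\Pn_n$ if and only if $\lambda\geqslant\lambda_n$. Our first result shows that $\lambda_n$ stays away from two, uniformly in the dimension. To state it, we define $\delta_n>0$ by
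\[
\delta_n^2=\frac{n-\sqrt{n(n+1)/2}}{n-1}.
\]

\begin{theorem}\label{thmAll}
For every $n\geqslant2$, there holds
\begin{equation}\label{eq:bounds}
1<\frac{\ln2}{\ln(1/\delta_n)}\leqslant\lambda_n\leqslant\frac53.
\end{equation}
If $\lambda>\lambda_n$, then equality in \eqref{eq:main} occurs only for simplex measures.
\end{theorem}

For the upper bound, we first optimize the weights of the atoms, as in Motzkin and Straus \cite{MS65}. We then compare the first two trace moments of a Gram matrix, as in the Welch bound \cite{Wel74}. By itself this comparison loses too much on pairs of nearby points. We recover the loss by adjoining to the Gram matrix suitably weighted differences of those pairs.

Our second result says that the lower bound in \eqref{eq:bounds} is exact in the plane.

\begin{theorem}\label{thmPlane}
The critical exponent in the plane is
\[
\lambda_2=\frac{\ln4}{\ln(2+\sqrt3)}=1.0526\ldots.
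\]
At $\lambda=\lambda_2$, equality in \eqref{eq:main} still occurs only for simplex measures.
\end{theorem}

The proof starts with the classical passage to a body of constant width, whose boundary has length $\pi$ by Barbier's theorem. This leads to an energy problem on a circle. We solve it by Hermite interpolation and positive definiteness, the linear programming method of Yudin \cite{Yud92} and of Cohn and Kumar \cite{CK07}.

We next consider the discrete problem. Maximizers with many points turn out to be rigid: if they are close to a simplex on average, then they contain one exactly.

\begin{proposition}\label{propRigid}
Let $N\to\infty$ along a sequence, let $\alpha_N\to\lambda\in(1,\infty)$, and let $X_N$ be an $N$-point maximizer of $E_{\alpha_N}$ in $\R^n$. Suppose that the empirical measures of $X_N$ converge weakly to a simplex measure. Then for large $N$ there is a unit simplex each of whose vertices is occupied by $N/(n+1)+o(N)$ points of $X_N$.
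\end{proposition}

This allows us to extend the discrete part of Theorem \ref{thmOld} to all supercritical exponents.

\begin{theorem}\label{thmDiscrete}
Let $\lambda>\lambda_n$. For all sufficiently large $N$, the maximizers of $E_\lambda$ are exactly the configurations that are distributed as evenly as possible over a unit simplex.
\end{theorem}

The restriction on $N$ cannot simply be dropped. Let $\varphi$ be the golden ratio. The regular pentagon of diameter one has energy $5+5\varphi^{-\lambda}$, which exceeds the value $8$ given by the triangle whenever $\lambda<\ln(5/3)/\ln\varphi=1.0615\ldots$.

Finally, we identify an optimal planar set just after the three-point set has ceased to be optimal. Recall that a Reuleaux triangle of width one is the intersection of the three closed unit disks centered at the points of a planar unit simplex. Its diameter is one.

\begin{theorem}\label{thmReuleaux}
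There exist $\lambda_*\in(1,\lambda_2)$ and $N_*$ such that the following holds for $\lambda_*<\lambda\leqslant\lambda_2$. Every planar maximizer of $E_\lambda$ with $N\geqslant N_*$ points lies in a Reuleaux triangle of width one and contains its vertices. Consequently, the Reuleaux triangle maximizes $\Capa_{-\lambda}$ among compact planar sets of given diameter.
\end{theorem}

We do not determine $\lambda_n$ for $n\geqslant3$. The lower bound in \eqref{eq:bounds}, which tends to $1.12\ldots$ as $n\to\infty$, is a natural candidate. Also, $\lambda_*$ is obtained by compactness, so Theorem \ref{thmReuleaux} does not decide the case $\lambda=1$.

\section{Bounds in every dimension: Proof of Theorem \ref{thmAll}}

\subsection{The lower bound and the case of equality}

We begin with a necessary condition.

\begin{lemma}\label{lemNecessary}
Suppose that \eqref{eq:main} holds on $\Pn_n$. If $\{v_0,\dots,v_n\}$ is a unit simplex and $|y-v_a|\leqslant1$ for all $a$, then $\sum_a|y-v_a|^\lambda\leqslant n$.
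\end{lemma}

\begin{proof}
Let $\tau$ be the corresponding simplex measure, and let $\tau_y$ be the unit mass at $y$. Then $(1-\varepsilon)\tau+\varepsilon\tau_y\in\Pn_n$ for $0\leqslant\varepsilon\leqslant1$. The derivative of its energy at $\varepsilon=0$ is $2(\sum_a|y-v_a|^\lambda-n)/(n+1)$, and this cannot be positive.
\end{proof}

The points at distance one from each of $v_2,\dots,v_n$ form a circle of radius $\sqrt{n/(2n-2)}$ through $v_0$ and $v_1$. Let $y$ be the midpoint of the shorter arc from $v_0$ to $v_1$. Then
\[
|y-v_0|^2=|y-v_1|^2=\frac14+\Big(\sqrt{\frac n{2(n-1)}}-\sqrt{\frac{n+1}{4(n-1)}}\Big)^2=\delta_n^2 .
\]
In particular, $1/2<\delta_n<1$. By Lemma \ref{lemNecessary}, the inequality \eqref{eq:main} requires $2\delta_n^\lambda\leqslant1$. This proves the first two inequalities in \eqref{eq:bounds}.

Now let $\lambda>\lambda_n$ and suppose that $I_\lambda(\mu)=n/(n+1)$. Then $I_\lambda(\mu)=I_{\lambda_n}(\mu)$, so all distances in $\supp\mu$ are $0$ or $1$. Hence $\mu$ has at most $n+1$ atoms, and their masses $w_a$ satisfy $\sum w_a^2=1/(n+1)$. By the Cauchy--Schwarz inequality, $\mu$ is a simplex measure.

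\subsection{The upper bound}

We need some elementary facts about the function
\[
D(u)=(1-u^{5/3})-(1-u^2)^2=2u^2-u^4-u^{5/3}.
\]

\begin{lemma}\label{lemD}
We have $D(u)\geqslant-u/25$ on $[0,1/7]$, $D(u)\geqslant0$ on $[1/7,1]$, and $D(u)\geqslant0.55\,u^2(1-u)$ on $[2/7,1]$.
\end{lemma}

\begin{proof}
The arithmetic-geometric mean inequality gives $u^{2/3}\leqslant u+u+1/27$. Hence, on $[0,1/7]$,
\[
D(u)\geqslant-\frac u{27}-u^4\geqslant-\Big(\frac1{27}+\frac1{343}\Big)u\geqslant-\frac u{25}.
\]
Next, write $D(u)=u^2b(u)$ with $b(u)=2-u^2-u^{-1/3}$. The function $b$ is concave and $b(1)=0$. Since $7^{1/3}<1.92$ and $(7/2)^{1/3}<1.52$, we have $b(1/7)>0$ and $b(2/7)>0.398>0.55\cdot5/7$. The last two claims follow from concavity.
\end{proof}

We now prove \eqref{eq:main} for $\lambda=5/3$, in four steps.

\medskip
\noindent\textbf{Step 1}. \textit{Optimizing the weights.}

By weak approximation it suffices to consider measures on a finite set of distinct points $x_i$ with $r_{ij}=|x_i-x_j|\leqslant1$. Choose the probability vector $(w_i)$ that minimizes
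\[
\kappa=\sum_{i,j}(1-r_{ij}^{5/3})w_iw_j>0,
\]
and discard the points of weight zero. Put $\nu_i=w_i/\kappa$ and $A=\sum_i\nu_i=1/\kappa$. We have to show that $A\leqslant n+1$.

The Lagrange condition reads
\begin{equation}\label{eq:Lagrange}
\sum_j(1-r_{ij}^{5/3})\nu_j=1\qquad\text{for every }i.
\end{equation}
All terms here are non-negative. Since $(1/7)^{5/3}<1/25$ and $(3/7)^{5/3}<1/4$, it follows that for every $i$,
\begin{equation}\label{eq:mass}
\sum_{j:\,r_{ij}\leqslant1/7}\nu_j\leqslant\frac{25}{24},\qquad
\sum_{j:\,r_{ij}\leqslant3/7}\nu_j\leqslant\frac43.
\end{equation}
Let $\mathcal E$ be the set of ordered pairs $(i,j)$ with $0<r_{ij}\leqslant1/7$, and put
\[
L=\sum_{(i,j)\in\mathcal E}\nu_i\nu_jr_{ij},\qquad
W=\sum_{i,j:\,r_{ij}>1/7}\nu_i\nu_jD(r_{ij}).
\]
Both numbers are non-negative. We multiply \eqref{eq:Lagrange} by $\nu_i$, sum over $i$ and use Lemma \ref{lemD} to get
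\begin{equation}\label{eq:first}
A-\sum_{i,j}\nu_i\nu_j(1-r_{ij}^2)^2=\sum_{i,j}\nu_i\nu_jD(r_{ij})\geqslant W-\frac L{25}.
\end{equation}

\medskip
\noindent\textbf{Step 2}. \textit{An enlarged Gram matrix.}

Equip $\R^n\times\R\times\R$ with the bilinear form
\[
\langle(z,p,q),(z',p',q')\rangle=z\cdot z'+pq'+qp',
\]
which has signature $(n+1,1)$. Set $\Phi_i=(\sqrt2\,x_i,\,1,\,1/2-|x_i|^2)$ and $\Delta_{ij}=\Phi_i-\Phi_j$. Then
\[
\langle\Phi_i,\Phi_j\rangle=1-r_{ij}^2,\qquad
\langle\Delta_{ij},\Phi_k\rangle=r_{jk}^2-r_{ik}^2=:a_{ijk},
\]
and
\begin{equation}\label{eq:DD}
\langle\Delta_{ij},\Delta_{kl}\rangle=2(x_i-x_j)\cdot(x_k-x_l)=a_{ijk}-a_{ijl}.
\end{equation}
Put $\beta=1/60$. Let $\mathcal G$ be the Gram matrix, with respect to this form, of the vectors $\sqrt{\nu_i}\,\Phi_i$ together with the vectors
\[
\Big(\frac{\beta\nu_i\nu_j}{r_{ij}}\Big)^{1/2}\Delta_{ij},\qquad(i,j)\in\mathcal E.
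\]
The real symmetric matrix $\mathcal G$ has at most $n+1$ positive eigenvalues. Since $2e-e^2\leqslant1$ for all real $e$, and $2e-e^2\leqslant0$ for $e\leqslant0$, we obtain
\begin{equation}\label{eq:rank}
2\tr\mathcal G-\tr\mathcal G^2\leqslant n+1.
\end{equation}
Here $\tr\mathcal G=A+2\beta L$, while
\begin{align*}
\tr\mathcal G^2={}&\sum_{i,j}\nu_i\nu_j(1-r_{ij}^2)^2
+2\beta\sum_{(i,j)\in\mathcal E}\sum_k\nu_i\nu_j\nu_k\frac{a_{ijk}^2}{r_{ij}}\\
&+\beta^2\sum_{(i,j)\in\mathcal E}\sum_{(k,l)\in\mathcal E}\nu_i\nu_j\nu_k\nu_l
\frac{\langle\Delta_{ij},\Delta_{kl}\rangle^2}{r_{ij}r_{kl}}.
\end{align*}
In the second sum we use $|a_{ijk}|\leqslant r_{ij}(r_{ik}+r_{jk})$. In the third sum, the two expressions in \eqref{eq:DD} show that the quotient is at most $2(|a_{ijk}|+|a_{ijl}|)$. By the symmetry in $k,l$ and by \eqref{eq:mass}, the third term is therefore at most
\[
4\beta^2\cdot\frac{25}{24}\sum_{(i,j)\in\mathcal E}\sum_k\nu_i\nu_j\nu_k|a_{ijk}|.
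\]
As $2\beta\cdot25/24<1/28$, we arrive at
\begin{equation}\label{eq:second}
\tr\mathcal G^2\leqslant\sum_{i,j}\nu_i\nu_j(1-r_{ij}^2)^2+2\beta Z,
\end{equation}
where
\[
Z=\sum_{(i,j)\in\mathcal E}\sum_k\nu_i\nu_j\nu_k\,z_{ijk},\qquad
z_{ijk}=|r_{ik}^2-r_{jk}^2|\Big(r_{ik}+r_{jk}+\frac1{28}\Big).
\]

\medskip
\noindent\textbf{Step 3}. \textit{Estimate of $Z$.}

Fix $(i,j)\in\mathcal E$ and $k$. Let $u\leqslant u'$ be the numbers $r_{ik},r_{jk}$ in increasing order, so that $u'-u\leqslant r_{ij}\leqslant1/7$.

\noindent\underline{Case 3.1}. Suppose that $u\leqslant2/7$. Then $u+u'\leqslant5/7$, and hence
\[
z_{ijk}\leqslant r_{ij}\cdot\frac57\cdot\frac34.
\]
Moreover, $r_{ik}\leqslant3/7$. Summing first over $k$ and using \eqref{eq:mass}, we see that these terms contribute at most $5L/7$ to $Z$.

\noindent\underline{Case 3.2}. Suppose that $u>2/7$. Then $u'-u\leqslant1-u$, $u+u'\leqslant5u/2$ and $1/28\leqslant u/8$. By Lemma \ref{lemD},
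\[
z_{ijk}\leqslant\frac{105}{16}u^2(1-u)\leqslant12D(u)\leqslant12\big(D(r_{ik})+D(r_{jk})\big).
\]
We sum the first term on the right over $j$ and the second over $i$. By \eqref{eq:mass}, these terms contribute at most $24\cdot(25/24)W$ to $Z$.

Altogether,
\begin{equation}\label{eq:Z}
Z\leqslant\frac57L+25W.
\end{equation}

\medskip
\noindent\textbf{Step 4}. \textit{Conclusion.}

Inserting \eqref{eq:second}, \eqref{eq:first} and \eqref{eq:Z} into \eqref{eq:rank} gives
\[
n+1\geqslant A+\frac L{15}+\Big(W-\frac L{25}\Big)-\frac1{30}\Big(\frac57L+25W\Big)
=A+\frac W6+\frac L{350}\geqslant A.
\]
Thus $\lambda_n\leqslant5/3$, and Theorem \ref{thmAll} is proved.

\section{The critical exponent in the plane: Proof of Theorem \ref{thmPlane}}

In this section, $\lambda=\ln4/\ln(2+\sqrt3)$. Since $\delta_2^2=2-\sqrt3$, Theorem \ref{thmAll} gives $\lambda_2\geqslant\lambda$. It remains to prove that $I_\lambda\leqslant2/3$ on $\Pn_2$ and to discuss equality. We put
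\[
f(t)=\Big(2\sin\frac{\pi t}6\Big)^\lambda,\qquad0\leqslant t\leqslant1.
\]
Then $f(0)=0$ and $f(1)=1$. Because $2\sin(\pi/12)=\delta_2$, our choice of $\lambda$ means that $f(1/2)=1/2$.

\subsection{Preliminaries}

Every planar set of diameter at most one is contained in a convex body of constant width one, and such a body is strictly convex and has diameter one; see \cite{Egg58}. The following chord estimate is classical, and we include its proof. For $t\in\R/3\Z$, we write $|t|\in[0,3/2]$ for the distance from $t$ to $0$.

\begin{lemma}\label{lemChord}
Let $K\subset\R^2$ have constant width one, and let $\Gamma:\R/3\Z\to\partial K$ parametrize its boundary with constant speed. Then $|\Gamma(t)-\Gamma(t')|^\lambda\leqslant f(|t-t'|)$ whenever $|t-t'|\leqslant1$.
\end{lemma}

\begin{proof}
Let $h(\theta)$ be the support function of $K$ in the direction $e(\theta)=(\cos\theta,\sin\theta)$. The distribution $\rho=h+h''$ is non-negative, and constant width gives $\rho(\theta)+\rho(\theta+\pi)=1$. Thus $\rho$ is a function with values in $[0,1]$.

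The boundary is traced by $\gamma=he+h'e'$, and $\gamma'=\rho e'$. In particular, its length is $\pi$. An arc of length $\ell$ corresponds to an interval $J$ of length at most $2\pi$ with $\int_J\rho=\ell$. For a suitable $\theta_0$, its chord has length
\[
\int_J\rho(\theta)\cos(\theta-\theta_0)\,d\theta\leqslant\int_{-\ell/2}^{\ell/2}\cos\theta\,d\theta=2\sin\frac\ell2,
\]
by the bathtub principle. It remains to take $\ell=\pi|t-t'|/3$.
\end{proof}

Next we bound $f$ by a cubic polynomial. Set
\[
P(t)=t-c\,t(1-t)(1-2t),\qquad
c=2f'(1/2)-2=\frac{\lambda\pi(2+\sqrt3)}6-2=0.056\ldots.
\]

\begin{lemma}\label{lemCubic}
There holds $f\leqslant P$ on $[0,1]$.
\end{lemma}

\begin{proof}
The polynomial $P$ agrees with $f$ at $0$, $1/2$ and $1$, and $P'(1/2)=1+c/2=f'(1/2)$. By Rolle's theorem, for each $t\in[0,1]$ there is $\zeta\in(0,1)$ with
\[
f(t)-P(t)=\frac{f^{(4)}(\zeta)}{24}\,t\Big(t-\frac12\Big)^2(t-1).
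\]
So it suffices to check that $f^{(4)}\geqslant0$ on $(0,1)$. With $S=\sin u$, we have
\[
\frac{d^4}{du^4}S^\lambda
=\lambda(\lambda-1)S^{\lambda-4}\Big[(2-\lambda)(3-\lambda)-\big((2-\lambda)^2+\lambda^2\big)S^2\Big]+\lambda^4S^\lambda.
\]
For $0<u<\pi/6$ we have $S^2<1/4$. The bracket is then larger than $1.8-2.1/4>0$.
\end{proof}

Define a continuous even function $H$ on $\R/3\Z$ by $H(t)=1-P(|t|)$ for $|t|\leqslant1$, and $H(t)=0$ otherwise.

\begin{lemma}\label{lemFourier}
The function $H$ has an absolutely convergent expansion $H(t)=\sum_{j\in\Z}H_je^{2\pi ijt/3}$. Here $H_0=1/3$, $H_j=0$ for non-zero multiples $j$ of $3$, and $H_j>0$ for all other $j$.
\end{lemma}

\begin{proof}
With $\xi=2\pi j/3$, we have $H_j=\frac23\int_0^1(1-P(t))\cos\xi t\,dt$. This equals $1/3$ for $j=0$. For $j\ne0$, integration by parts yields
\[
\frac32H_j=\frac{1-\cos\xi}{\xi^2}
+c\Big(-\frac{1-\cos\xi}{\xi^2}-\frac{6\sin\xi}{\xi^3}+\frac{12(1-\cos\xi)}{\xi^4}\Big).
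\]
The right hand side is $O(j^{-2})$ and vanishes if $3\mid j$. Otherwise $1-\cos\xi=3/2$, and $w=4\xi^{-1}\sin\xi$ satisfies $w^2=12/\xi^2$. Therefore
\[
H_j=\frac{1+c(w^2-w-1)}{\xi^2}\geqslant\frac{1-5c/4}{\xi^2}>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmPlane}}

Fix a body $K$ of constant width one, and let $\mu$ be any maximizer of $I_\lambda$ among the probability measures on $K$. It suffices to show that $I_\lambda(\mu)\leqslant2/3$, with equality only if $\mu$ is a simplex measure.

\medskip
\noindent\textbf{Step 1}. \textit{The inequality.}

Put $U(y)=\int|x-y|^\lambda d\mu(x)$. Adding a small point mass as in Lemma \ref{lemNecessary} shows that $U\leqslant I_\lambda(\mu)$ on $K$. Since $\int U\,d\mu=I_\lambda(\mu)$, equality holds on $\supp\mu$. As $\lambda>1$, the function $U$ is strictly convex, and so $\supp\mu\subset\partial K$. Thus $\mu$ is the image under $\Gamma$ of a probability measure $\sigma$ on $\R/3\Z$.

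By Lemmas \ref{lemChord} and \ref{lemCubic}, and because $\diam K=1$, we have
\begin{equation}\label{eq:pointwise}
1-|\Gamma(t)-\Gamma(t')|^\lambda\geqslant H(t-t')\qquad\text{for all }t,t'.
\end{equation}
Integrating and using Lemma \ref{lemFourier}, we find
\[
1-I_\lambda(\mu)\geqslant\frac13+\sum_{3\nmid j}H_j\Big|\int e^{2\pi ijt/3}\,d\sigma(t)\Big|^2\geqslant\frac13.
\]

\medskip
\noindent\textbf{Step 2}. \textit{The case of equality.}

Suppose that $I_\lambda(\mu)=2/3$. The Fourier coefficients of $\sigma$ then vanish for $3\nmid j$, so $\sigma$ is invariant under $t\mapsto t+1$. Moreover, \eqref{eq:pointwise} is an equality for all $t,t'\in\supp\sigma$. Hence $\{\Gamma(t),\Gamma(t+1),\Gamma(t+2)\}$ is a unit simplex for each $t\in\supp\sigma$.

If $\supp\sigma$ had more than three points, it would contain $t$ and $t'$ with $t<t'<t+1$. The points
\[
\Gamma(t),\quad\Gamma(t+1),\quad\Gamma(t'+1),\quad\Gamma(t'+2)
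\]
would be consecutive vertices of a non-degenerate convex quadrilateral with two opposite sides of length one. The sum of its diagonals would exceed two, contrary to $\diam K=1$. So $\mu$ is a simplex measure, and the proof is complete.

\section{Rigidity of large maximizers: Proof of Proposition \ref{propRigid}}

Write $X_N=(x_1,\dots,x_N)$ and $\alpha=\alpha_N$. We may assume that $\alpha>1$. Let $v_0,\dots,v_n$ be the atoms of the limiting measure. All error terms below refer to $N\to\infty$ and are uniform in the indices.

\medskip
\noindent\textbf{Step 1}. \textit{The balance of forces.}

The function $E_\alpha$ is $C^1$, and contracting the configuration strictly decreases, to first order, every distance equal to one. Hence the Karush--Kuhn--Tucker conditions hold. They provide numbers $t_{ij}=t_{ji}\geqslant0$, vanishing unless $|x_i-x_j|=1$, such that
\begin{equation}\label{eq:KKT}
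G_i:=\frac1N\sum_j|x_i-x_j|^{\alpha-2}(x_i-x_j)=\sum_jt_{ij}(x_i-x_j).
\end{equation}
Terms with $x_i=x_j$ are understood to be zero. If $t_{ij},t_{il}>0$, then
\[
(x_i-x_j)\cdot(x_i-x_l)=1-\frac12|x_j-x_l|^2\geqslant\frac12.
\]
Since $|G_i|\leqslant1$, squaring \eqref{eq:KKT} gives
\begin{equation}\label{eq:tension}
\sum_jt_{ij}\leqslant2\qquad\text{for every }i.
\end{equation}

\medskip
\noindent\textbf{Step 2}. \textit{Most points are at distance one from some point of every other cluster.}

Choose $\varepsilon=\varepsilon_N\to0$ so slowly that each cluster $C_a=\{i:|x_i-v_a|\leqslant\varepsilon\}$ has $N/(n+1)+o(N)$ elements. Let $O$ be the set of the remaining indices, and put $\eta=|O|/N$, so that $\eta\to0$.

Call $i$ \emph{good} if $i\notin O$ and $\sum_{j\in O}t_{ij}\leqslant\sqrt\eta$, and \emph{bad} otherwise. By \eqref{eq:tension} we have $\sum_i\sum_{j\in O}t_{ij}\leqslant2\eta N$. So there are at most $(\eta+2\sqrt\eta)N=o(N)$ bad indices.

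Let $i\in C_a$ be good, and put $T_{ib}=\sum_{j\in C_b}t_{ij}$. The map $(z,\alpha)\mapsto|z|^{\alpha-2}z$ is continuous for $\alpha>1$. Evaluating both sides of \eqref{eq:KKT}, we therefore get
\[
\frac1{n+1}\sum_{b\ne a}(v_a-v_b)=\sum_{b\ne a}T_{ib}(v_a-v_b)+o(1).
\]
The vectors $v_a-v_b$ with $b\ne a$ form a basis of $\R^n$. It follows that
\begin{equation}\label{eq:T}
T_{ib}=\frac1{n+1}+o(1)\qquad\text{for all }b\ne a.
\end{equation}
In particular, for large $N$ and every $b\ne a$, there is $j\in C_b$ with $|x_i-x_j|=1$.

\medskip
\noindent\textbf{Step 3}. \textit{The good points form a unit simplex.}

Let $i,i'\in C_a$ be good, and put $h=x_{i'}-x_i$. Given $b\ne a$, choose $j,j'\in C_b$ with $|x_i-x_j|=|x_{i'}-x_{j'}|=1$. The diameter constraint gives
\[
h\cdot(x_i-x_j)\leqslant0\leqslant h\cdot(x_{i'}-x_{j'}).
\]
Both vectors in parentheses lie within $2\varepsilon$ of $v_a-v_b$. Hence $|h\cdot(v_a-v_b)|\leqslant2\varepsilon|h|$ for all $b\ne a$, which forces $h=0$ when $N$ is large. Thus the $N/(n+1)+o(N)$ good points of $C_a$ all sit at one point $w_a$.

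Finally, let $b\ne a$. By \eqref{eq:T}, the sum of $t_{ij}$ over good $i\in C_a$ and all $j\in C_b$ is $N/(n+1)^2+o(N)$. By \eqref{eq:tension}, the bad indices $j$ contribute only $o(N)$ to this sum. So $t_{ij}>0$ for some good $i\in C_a$ and good $j\in C_b$. This means that $|w_a-w_b|=1$, and the proposition follows.

\section{Maximizing configurations: Proofs of Theorems \ref{thmDiscrete} and \ref{thmReuleaux}}

Both proofs use the following observation. Let $X_N$ maximize $E_{\alpha_N}$, where $N\to\infty$ and $\alpha_N\to\lambda>0$. After translating and passing to a subsequence, the empirical measures converge weakly to some $\mu\in\Pn_n$. Comparison with an evenly occupied unit simplex shows that
\begin{equation}\label{eq:limit}
I_\lambda(\mu)=\lim\frac2{N^2}E_{\alpha_N}(X_N)\geqslant\frac n{n+1}.
\end{equation}

\subsection{Proof of Theorem \ref{thmDiscrete}}

We first sharpen Lemma \ref{lemNecessary}.

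\begin{lemma}\label{lemGap}
Let $\lambda>\lambda_n$. There is $c_0=c_0(n,\lambda)>0$ with the following property. If $V=\{w_0,\dots,w_n\}$ is a unit simplex and $|y-w_a|\leqslant1$ for all $a$, then
\[
\sum_a|y-w_a|^\lambda\leqslant n-c_0\dist(y,V).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lemNecessary} gives $\sum_a|y-w_a|^{\lambda_n}\leqslant n$. If $y\notin V$, one of the distances must therefore lie in $(0,1)$, and so $\sum_a|y-w_a|^\lambda<n$. By compactness and symmetry, it remains to consider $y=w_0+h$ with $|h|$ small.

For $a\geqslant1$, the numbers
\[
s_a=1-|y-w_a|^2=2h\cdot(w_a-w_0)-|h|^2
\]
are non-negative. Since the vectors $w_a-w_0$ form a basis, we have $\sum_as_a=\sum_a|s_a|\geqslant c_1|h|$ for some $c_1>0$ and all small $h$. Recall that $\lambda>1$. Hence $|y-w_a|^\lambda\leqslant|y-w_a|\leqslant1-s_a/2$, and
\[
\sum_a|y-w_a|^\lambda\leqslant n-\frac{c_1}2|h|+|h|^\lambda\leqslant n-\frac{c_1}4|h|
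\]
for small $h$.
\end{proof}

Suppose that, for arbitrarily large $N$, some maximizer $X_N$ of $E_\lambda$ is not of the stated form. By \eqref{eq:limit} and Theorem \ref{thmAll}, Proposition \ref{propRigid} applies along a subsequence. Let $V$ be the unit simplex that it provides, and let $m$ be the least number of points at a vertex of $V$. Then $X_N$ consists of $m$ copies of $V$ and a remaining configuration $Y$, where $m=N/(n+1)+o(N)$ and $|Y|=o(N)$.

Move every point of $Y$ to a nearest vertex of $V$. The new configuration has diameter one. The function $r\mapsto r^\lambda$ is $\lambda$-Lipschitz on $[0,1]$, so by Lemma \ref{lemGap} the energy increases by at least
\[
\big(c_0m-\lambda|Y|\big)\sum_{y\in Y}\dist(y,V).
\]
For large $N$ the first factor is positive, and maximality forces $Y\subset V$.

If $N_a$ points sit at $w_a$, then $E_\lambda(X_N)=(N^2-\sum_aN_a^2)/2$. This is largest exactly when the numbers $N_a$ differ by at most one, which contradicts the choice of $X_N$. Since all even distributions have the same energy, each of them is a maximizer. The theorem is proved.

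\subsection{Proof of Theorem \ref{thmReuleaux}}

We claim that there are $\lambda_*\in(1,\lambda_2)$ and $N_*$ such that every planar maximizer with $\lambda_*<\lambda\leqslant\lambda_2$ and $N\geqslant N_*$ contains a unit simplex. Otherwise there are maximizers $X_N$ without a unit simplex, with $N\to\infty$ and $\alpha_N\to\lambda_2$. By \eqref{eq:limit} and the equality statement in Theorem \ref{thmPlane}, their empirical measures converge to a simplex measure, after translation and along a subsequence. This contradicts Proposition \ref{propRigid}.

A configuration of diameter one that contains a unit simplex lies in the corresponding Reuleaux triangle. This proves the first assertion.

For the second, let $R$ be a Reuleaux triangle of width one, let $\lambda_*<\lambda\leqslant\lambda_2$, and let $\mu\in\Pn_2$. A sample of $N\geqslant N_*$ independent points from $\mu$ has expected energy $\binom N2I_\lambda(\mu)$. If $X_N\subset R$ is a maximizer of $E_\lambda$, then
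\[
\Big(1-\frac1N\Big)I_\lambda(\mu)\leqslant\frac2{N^2}E_\lambda(X_N)\leqslant\Capa_{-\lambda}(R)^\lambda.
\]
Letting $N\to\infty$ and rescaling, we conclude that
\[
\Capa_{-\lambda}(K)\leqslant\Capa_{-\lambda}(R)\,\diam K
\]
for every non-empty compact set $K\subset\R^2$. This completes the proof.

\end{document}
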